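\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cross}{\rtimes_{\mathrm{red}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\N}{\mathbb N}

\begin{document}

\begin{center}
{\LARGE Counterexamples to Kadison--Singer paving for\\[2pt]
$C^*$-diagonals and Borel graphs, and paving in an extension}\par
\vspace{0.75em}\rule{0.96\linewidth}{0.6pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every countable group $\Gamma$ with a nonabelian free subgroup, we construct
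a free minimal action on the Cantor set $X$ such that the $C^*$-diagonal
$C(X)\subset C(X)\cross\Gamma$ fails the paving theorem of Marcus, Spielman, and
Srivastava. For every $r$ and every $\varepsilon<1$, some self-adjoint element
with zero diagonal has a block of more than $\varepsilon$ times its norm in every
partition of $X$ into $r$ clopen sets. Thus the Popa--Vaes paving conjecture,
recently proved for von Neumann algebras, has no counterpart for
$C^*$-diagonals, even in simple $C^*$-algebras with a trace. The same elements
show that paving by Borel sets fails for graphs of bounded degree. We also prove
that every free minimal Cantor action has a free minimal Cantor extension in which
$r$ clopen sets always reduce the norm by a factor $7/\sqrt r$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let a countably infinite group $\Gamma$ act by homeomorphisms on a compact
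metrizable zero-dimensional space $X$. The reduced crossed product
$B=C(X)\cross\Gamma$ is the closure of the finite sums $b=\sum_g f_gu_g$ with
$f_g\in C(X)$. The \emph{diagonal} of $b$ is $E(b)=f_1$, and $E$ extends to a
conditional expectation of $B$ onto $C(X)$. Each point $x\in X$ gives a
representation of $B$ on $\ell^2(\Gamma)$,
\begin{equation}\label{eq:rep}
\pi_x(f)\delta_\gamma=f(\gamma x)\delta_\gamma,\qquad
\pi_x(u_g)\delta_\gamma=\delta_{g\gamma},\qquad\text{and}\qquad
\|b\|=\sup_{x\in X}\|\pi_x(b)\|.
\end{equation}
So $b$ is a family of infinite matrices whose entries vary continuously with $x$.
The diagonal entries of $\pi_x(b)$ are the numbers $E(b)(\gamma x)$.

A self-adjoint $b\in B$ with $E(b)=0$ is \emph{$(r,\varepsilon)$-pavable} if
there is a partition of $X$ into clopen sets $U_1,\ldots,U_r$, possibly empty,
such that
\[
\|\one_{U_i}\,b\,\one_{U_i}\|\le\varepsilon\|b\|\qquad(1\le i\le r).
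\]
When the action is free, every such $b$ is $(r,\varepsilon)$-pavable for some $r$
that depends on $b$ and $\varepsilon>0$ (see Lemma~\ref{lem:colorings}). It
follows that the pure states of $C(X)$ extend uniquely to $B$, and $C(X)$ is a
\emph{$C^*$-diagonal} in the sense of Kumjian~\cite{Kumjian}. For matrices, the
content of the Kadison--Singer theorem is that $r$ depends on $\varepsilon$
alone. This leads to the following question.

\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
Let $\Gamma$ act freely on the Cantor set $X$, and let $\varepsilon>0$. Is there
an $r$ such that every self-adjoint $b\in C(X)\cross\Gamma$ with $E(b)=0$ is
$(r,\varepsilon)$-pavable?
\end{minipage}}
\end{center}

This is the $C^*$-algebraic counterpart of the paving conjecture of Popa and
Vaes~\cite{PV}. We do not know a printed source for it in this form. Each matrix
$\pi_x(b)$ can be paved separately, so the issue is whether the pavings can be
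chosen continuously and equivariantly.

\paragraph{Timeline of main results.}
\begin{itemize}
\item \textbf{1959 --- Kadison and Singer.} Asked whether the pure states of
$\ell^\infty$ extend uniquely to $B(\ell^2)$~\cite{KS}.
\item \textbf{1979 --- Anderson.} Reformulated unique extension of pure states in
terms of paving~\cite{Anderson}.
\item \textbf{2013 --- Marcus, Spielman, and Srivastava.} Proved the paving
theorem for matrices~\cite{MSS}.
\item \textbf{2013 --- Popa.} Studied the problem for ultrapowers of maximal
abelian subalgebras of $\mathrm{II}_1$ factors, and solved it for singular
subalgebras~\cite{Popa}.
\item \textbf{2014 --- Popa and Vaes.} Conjectured that paving holds, in a
strong-operator sense, over every maximal abelian subalgebra of a von Neumann
algebra~\cite{PV}.
\item \textbf{2017 --- Ravichandran and Srivastava.} Showed that
$36\varepsilon^{-2}$ blocks suffice for Hermitian matrices~\cite{RS}.
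\item \textbf{September 2026 --- OpenAI.} Proved the Popa--Vaes conjecture with
$O(\varepsilon^{-2})$ blocks~\cite{OpenAI}.
\end{itemize}

We prove three theorems. The first gives a negative answer to the question, for
every $\varepsilon<1$.

\begin{theorem}[Minimal counterexamples]\label{thm:minimal}
Let $\Gamma$ be a countable group with a nonabelian free subgroup. There is a
free minimal action of $\Gamma$ on the Cantor set $X$, preserving a probability
measure, with the following property. For all integers $r,n\ge1$ there is a
self-adjoint $b_{r,n}\in\mathbb C[\Gamma]$, supported on $2rn$ group elements,
such that
\[
E(b_{r,n})=0,\qquad \|b_{r,n}\|\le1+\sqrt{2r/n},\qquad
\max_{1\le i\le r}\|\one_{U_i}\,b_{r,n}\,\one_{U_i}\|\ge1
\]
for every partition of $X$ into clopen sets $U_1,\ldots,U_r$.
\end{theorem}

Since the action is free and minimal, this crossed product is simple~\cite{AS}.
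The invariant measure gives it a trace. The second theorem says that allowing
Borel partitions does not restore paving in general.

\begin{theorem}[Borel counterexamples]\label{thm:borel}
For all integers $r,n\ge1$ there is a $2rn$-regular Borel graph whose adjacency
operator has norm at most $2n+2\sqrt{2rn}$, such that in every partition of the
vertices into $r$ Borel sets, some set induces a subgraph of adjacency norm at
least $2n$.
\end{theorem}

The third theorem shows that the obstruction depends on the action, and can
always be removed by passing to an extension.

\begin{theorem}[Paving in an extension]\label{thm:extension}
Every free minimal action of a countably infinite group $\Gamma$ on the Cantor set
is a factor of a free minimal Cantor action on a space $\widehat X$ with the
following property. Every self-adjoint $b\in C(\widehat X)\cross\Gamma$ with
$E(b)=0$ is $(r,7/\sqrt r)$-pavable for every $r\ge1$.
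\end{theorem}

The combinatorial input to the first two theorems is a theorem of
Marks~\cite{Marks} on Borel subsets of shifts of free products. The closest
earlier use of his method that we know is the failure of the Borel local
lemma~\cite{CJMST}. What we add is a family of operators that turns his theorem
into a norm obstruction, and a construction that keeps the obstruction in a
minimal action.

\paragraph{Use of AI tools.} This paper was written by an AI system. No step
relies on a computer calculation.

\section{The counterexample}

Our operators are sums of $r$ averaging operators, one along each of $r$ free
generators. Each summand has norm $1$, and freeness keeps the norm of the sum
close to $1$. A block therefore has almost the full norm as soon as it contains
a long run along one generator. We first build a large free action $\Omega$ in
which such runs cannot be avoided, and then find a minimal subsystem with the
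same property.

\subsection{The construction of the space $\Omega$ and the elements $b_{r,n}$}

Fix $\Gamma$ as in Theorem~\ref{thm:minimal}. A nonabelian free group contains a
free group of infinite rank, so we may fix elements $g_1,g_2,\ldots$ of $\Gamma$
that freely generate a subgroup. Put $\Lambda_r=\langle g_1,\ldots,g_r\rangle$.
Fix also finite symmetric sets $1\in S_1\subseteq S_2\subseteq\cdots$ with union
$\Gamma$.

\begin{definition}[The space $\Omega$]
Let $\Omega$ be the set of sequences $c=(c_k)_{k\ge1}$ of functions
$c_k:\Gamma\to\{1,\ldots,|S_k|\}$ such that
\[
c_k(s\gamma)\ne c_k(\gamma)\qquad\text{for all }\gamma\in\Gamma
\text{ and }s\in S_k\setminus\{1\}.
\]
Give $\Omega$ the product topology and the action $(gc)_k(\gamma)=c_k(\gamma g)$.
\end{definition}

The space $\Omega$ is compact, metrizable, and zero-dimensional. The action is
free: if $g\in S_k\setminus\{1\}$, then $(gc)_k(1)=c_k(g)\ne c_k(1)$. Seward and
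Tucker-Drob~\cite{STD} use colorings in this way to map free Borel actions into a
compact free one.

\begin{definition}[The elements $b_{r,n}$]
For $r,n\ge1$, set
\[
b_{r,n}=\sum_{i=1}^r\ \frac1{2n}\sum_{0<|k|\le n}u_{g_i}^{\,k}.
\]
\end{definition}

This element is self-adjoint, has zero diagonal, and is supported on $2rn$ group
elements. Its coefficients are constant, so $\pi_x(b_{r,n})$ is the same operator
on $\ell^2(\Gamma)$ for every action and every point $x$. We denote it by
$T_{r,n}$.

\subsection{Proof that $\Omega$ is a counterexample}

We begin with some standard facts. Suppose that $\Gamma$ acts freely on a set
$Y$, and let $S\ni1$ be a finite symmetric subset of $\Gamma$. An
\emph{$S$-coloring} of a subset $Y'\subseteq Y$ is a function
$f:Y'\to\{1,\ldots,|S|\}$ with $f(sy)\ne f(y)$ whenever $s\in S\setminus\{1\}$
and $y,sy\in Y'$. If $f_k$ is an $S_k$-coloring of $Y$ for each $k$, then
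\begin{equation}\label{eq:coding}
\psi(y)_k(\gamma)=f_k(\gamma y)
\end{equation}
defines an equivariant map $\psi:Y\to\Omega$. It is Borel, or continuous, if the
action and all the $f_k$ are.

\begin{lemma}[General coloring facts]\label{lem:colorings}
Let $\Gamma$ act freely on $Y$, and let $S$ be as above.
\begin{enumerate}
\item \textbf{Borel colorings.} If $Y$ is a standard Borel space and the action
is Borel, then $Y$ has a Borel $S$-coloring. Hence there is a Borel equivariant
map $Y\to\Omega$.
\item \textbf{Continuous colorings.} If $Y$ is compact and zero-dimensional and
the action is continuous, then every continuous $S$-coloring of a clopen subset
extends to a continuous $S$-coloring of $Y$.
\item \textbf{Markers.} Under the hypotheses of \textup{(2)}, there is a clopen
set $M$ with $SM=Y$ and $sM\cap M=\varnothing$ for all $s\in S\setminus\{1\}$.
\item \textbf{Paving one element.} Under the hypotheses of \textup{(2)}, every
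self-adjoint $b=\sum_{g\in S\setminus\{1\}}f_gu_g$ is $(|S|,0)$-pavable.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Kechris, Solecki, and Todorcevic~\cite{KST} proved that a Borel graph
of maximum degree $\Delta$ has a Borel proper coloring with $\Delta+1$ colors.
Apply this to the graph that joins $y$ to $sy$ for $s\in S\setminus\{1\}$, and
use~\eqref{eq:coding}.

\textbf{2.} By freeness and compactness, $Y$ has a partition into clopen sets
$C_1,\ldots,C_\ell$ with $sC_j\cap C_j=\varnothing$ for $s\in S\setminus\{1\}$.
For $j=1,\ldots,\ell$ in turn, give each uncolored $y\in C_j$ the least color
that does not yet appear on any $sy$. At most $|S|-1$ colors are excluded. Points
colored in the same round are not neighbors, and the rule depends on finitely many
clopen conditions.

\textbf{3.} Put $M_j=C_j\setminus S(M_1\cup\cdots\cup M_{j-1})$ and
$M=\bigcup_jM_j$. Since $S$ is symmetric, no two points of $M$ are neighbors.
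Every point of $C_j$ lies in $M_j$ or in $S(M_1\cup\cdots\cup M_{j-1})$.

\textbf{4.} If $U$ is a color class of a continuous $S$-coloring and
$g\in S\setminus\{1\}$, then
$\one_Uf_gu_g\one_U=f_g\one_{U\cap gU}\,u_g=0$.
\end{proof}

The upper bound in the next lemma is a case of Voiculescu's inequality for sums of
free variables~\cite{Voiculescu}. We include its short proof.

\begin{lemma}[Norm bounds]\label{lem:norms}
We have $\|T_{r,n}\|\le1+\sqrt{2r/n}$. If $1\le i\le r$, $L\ge n$, and
$\xi=L^{-1/2}\sum_{k=1}^L\delta_{g_i^k}$, then
\[
\langle T_{r,n}\xi,\xi\rangle=1-\frac{n+1}{2L}.
\]
\end{lemma}

\begin{proof}
As a representation of $\Lambda_r$, the space $\ell^2(\Gamma)$ is a direct sum of
copies of $\ell^2(\Lambda_r)$, so we may work on the latter. Write
$T_{r,n}=\sum_iT_i$, where $T_i$ is the average along $g_i$. Then $T_i$ is a
self-adjoint contraction. Let $P_i$ project onto the span of the reduced words
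that begin with a nonzero power of $g_i$, and put $Q_i=I-P_i$. The ranges of
$P_1,\ldots,P_r$ are mutually orthogonal.

Let $w$ range over the words that do not begin with a nonzero power of $g_i$, and
let $k\ne0$. The words $g_i^kw$ are all distinct, and they all begin with a
nonzero power of $g_i$. Therefore
\[
Q_iT_iQ_i=0,\qquad T_iQ_i=P_iT_iQ_i,\qquad \|T_iQ_i\|=(2n)^{-1/2}.
\]
With $R=\sum_iT_iQ_i$, this gives
\[
T_{r,n}=\sum_iP_iT_iP_i+R+R^*.
\]
The first sum is block diagonal and has norm at most $1$. The summands of $R$
have orthogonal ranges, so $\|R\|^2\le r/(2n)$. This proves the upper bound.

For the second claim, $\langle T_j\xi,\xi\rangle=0$ when $j\ne i$, while
\[
\langle T_i\xi,\xi\rangle=\frac1{2nL}\sum_{0<|k|\le n}(L-|k|)=1-\frac{n+1}{2L}.
\qedhere
\]
\end{proof}

For a countable group $G$, let $\Free(\N^G)$ be the set of points with trivial
stabilizer under the shift action of $G$ on $\N^G$. We use the main theorem of
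Marks in the following form.

\medskip\noindent\textbf{Theorem (Marks~\cite{Marks}).}
\emph{Let $G$ and $H$ be countable groups, and let $V\subseteq\Free(\N^{G*H})$ be
Borel. Then there is a continuous $G$-equivariant map $\Free(\N^G)\to
\Free(\N^{G*H})$ with range contained in $V$, or there is a continuous
$H$-equivariant map $\Free(\N^H)\to\Free(\N^{G*H})$ with range disjoint from
$V$.}

\begin{proposition}\label{prop:lines}
For every partition of $\Omega$ into Borel sets $U_1,\ldots,U_r$, there are an
index $i$ and a point $c\in\Omega$ such that $g_i^kc\in U_i$ for all
$k\in\mathbb Z$.
\end{proposition}

\paragraph{Proof strategy.} We prove the same statement for
$Y_r=\Free(\N^{\Lambda_r})$, and then map $Y_r$ into $\Omega$.

\begin{proof}
\textbf{Step 1: the space $Y_r$.} We show by induction on $r$ that, in every Borel
partition $V_1,\ldots,V_r$ of $Y_r$, some $V_i$ contains a full
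$\langle g_i\rangle$-orbit. This is clear for $r=1$. For $r>1$, apply Marks's
theorem with $G=\langle g_r\rangle$, $H=\Lambda_{r-1}$, and $V=V_r$. In the first
case, $V_r$ contains a $\langle g_r\rangle$-orbit. In the second case, the
preimages of $V_1,\ldots,V_{r-1}$ form a Borel partition of $Y_{r-1}$. By
induction, the $i$th preimage contains a $\langle g_i\rangle$-orbit for some
$i<r$. Its image is a $\langle g_i\rangle$-orbit in $V_i$.

\textbf{Step 2: the map into $\Omega$.} Choose a set $D\ni1$ of representatives
for the left cosets of $\Lambda_r$ in $\Gamma$. Let $\Gamma$ act on $D\times Y_r$
by
\[
g(t,y)=(t',hy),\qquad\text{where }gt=t'h,\quad t'\in D,\quad h\in\Lambda_r.
\]
This is a Borel action. It is free, since $g(t,y)=(t,y)$ forces $hy=y$, hence
$h=1$ and $g=1$. Lemma~\ref{lem:colorings}(1) gives a Borel $\Gamma$-equivariant
map $\psi:D\times Y_r\to\Omega$. The map $y\mapsto\psi(1,y)$ is then
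$\Lambda_r$-equivariant. Apply Step~1 to the preimages of $U_1,\ldots,U_r$ under
this map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Join each $c\in\Omega$ to the points $g_i^kc$ with $1\le i\le r$ and
$0<|k|\le n$. Since the action is free, this Borel graph is $2rn$-regular. On each
$\Gamma$-orbit its adjacency operator is a copy of $2nT_{r,n}$, so
Lemma~\ref{lem:norms} bounds the norm by $2n+2\sqrt{2rn}$.

Given a Borel partition, take $i$ and $c$ from Proposition~\ref{prop:lines}. The
test vector of Lemma~\ref{lem:norms}, placed on the orbit of $c$, is supported in
$U_i$. Thus the subgraph induced by $U_i$ has adjacency norm at least
$2n\bigl(1-(n+1)/(2L)\bigr)$. Let $L\to\infty$.
\end{proof}

\subsection{From $\Omega$ to a minimal counterexample}

An arbitrary minimal subsystem of $\Omega$ need not be a counterexample. However,
Proposition~\ref{prop:lines} passes to the image of $\Omega$ under any continuous
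equivariant map, because partitions can be pulled back. We therefore shrink
$\Omega$ through a sequence of such images. Each step copies one finite pattern
onto a set of markers, a standard device in the construction of minimal subshifts
(see~\cite{GJS}).

\begin{lemma}[Repeating a pattern]\label{lem:pattern}
For every nonempty open set $W\subseteq\Omega$, there is a continuous equivariant
map $\psi:\Omega\to\Omega$ such that every orbit in $\psi(\Omega)$ meets $W$.
\end{lemma}

\begin{proof}
Choose $w\in W$, an integer $K\ge1$, and a nonempty finite set $P\subset\Gamma$
such that $W$ contains every $c\in\Omega$ with
\[
c_k(p)=w_k(p)\qquad(k\le K,\ p\in P).
\]
Choose $m$ with $P^{-1}S_KP\subseteq S_m$. Let $M\subseteq\Omega$ be the clopen set
given by Lemma~\ref{lem:colorings}(3) for $S_m$.

Suppose that $spz=p'z'$, where $s\in S_K$, $p,p'\in P$, and $z,z'\in M$. The element
$(p')^{-1}sp$ belongs to $S_m$ and sends $z$ to $z'$. By the choice of $M$, it is
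the identity, so
\begin{equation}\label{eq:separated}
p'=sp.
\end{equation}
Taking $s=1$ shows that the sets $pM$, $p\in P$, are disjoint. For $k\le K$, we
may therefore define a continuous function on the clopen set $PM$ by
\[
f_k(pz)=w_k(p)\qquad(p\in P,\ z\in M).
\]
It is an $S_k$-coloring. Indeed, if $s\in S_k\setminus\{1\}$ and $spz=p'z'$,
then~\eqref{eq:separated} gives $f_k(p'z')=w_k(sp)\ne w_k(p)$. Extend $f_k$ to
$\Omega$ by Lemma~\ref{lem:colorings}(2). For $k>K$, put $f_k(c)=c_k(1)$.

Define $\psi$ by~\eqref{eq:coding}. If $z\in M$, then $\psi(z)_k(p)=w_k(p)$ for
$k\le K$ and $p\in P$, so $\psi(z)\in W$. Every orbit in $\Omega$ meets $M$, and
hence every orbit in $\psi(\Omega)$ meets $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
\textbf{Step 1: the subsystem.} List the clopen subsets of $\Omega$ as
$W_1,W_2,\ldots$. We define continuous equivariant maps
$\varphi_m:\Omega\to\Omega$, starting from the identity $\varphi_0$, and write
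$X_m=\varphi_m(\Omega)$.

If $W_m\cap X_{m-1}=\varnothing$, put $\varphi_m=\varphi_{m-1}$. Otherwise, apply
Lemma~\ref{lem:pattern} to the nonempty open set $\varphi_{m-1}^{-1}(W_m)$, and put
$\varphi_m=\varphi_{m-1}\circ\psi$. In this case every orbit in $X_m$ meets $W_m$.

The sets $X_m$ are nonempty, compact, invariant, and decreasing. Their
intersection $X$ is thus nonempty, compact, and invariant. By construction,
\begin{equation}\label{eq:key}
\text{if a clopen set $W$ meets every $X_m$, then every orbit in $X$ meets $W$.}
\tag{$*$}
\end{equation}

\textbf{Step 2: the action on $X$.} A clopen set that meets $X$ meets every
$X_m$. By~\eqref{eq:key}, every orbit is dense in $X$, so the action is minimal.
It is free because $X\subseteq\Omega$. If $X$ had an isolated point, finitely many
of its translates would cover $X$, contradicting freeness. Hence $X$ is a Cantor
set.

The shift action on $[0,1]^\Gamma$ preserves the product Lebesgue measure and is
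free on an invariant Borel set of full measure. By Lemma~\ref{lem:colorings}(1),
$\Omega$ therefore carries an invariant probability measure $\mu$. Any weak-$*$
limit point of the measures $(\varphi_m)_*\mu$ is an invariant probability measure
supported on $X$.

\textbf{Step 3: the failure of paving.} Let $U_1,\ldots,U_r$ be a clopen partition
of $X$. Since $\Omega$ is compact and zero-dimensional, it has a clopen partition
$\widetilde U_1,\ldots,\widetilde U_r$ with $\widetilde U_i\cap X=U_i$. Fix $L\ge n$,
and consider the clopen set
\[
W=\bigcup_{i=1}^r\bigl\{c\in\Omega:\ g_i^kc\in\widetilde U_i\text{ for }1\le k\le L\bigr\}.
\]
For each $m$, apply Proposition~\ref{prop:lines} to the sets
$\varphi_m^{-1}(\widetilde U_i)$. This shows that $W$ meets $X_m$.
By~\eqref{eq:key}, $W$ meets $X$. So there are $x\in X$ and $i$ with
$g_i^kx\in U_i$ for $1\le k\le L$.

The vector $\xi$ of Lemma~\ref{lem:norms} then satisfies
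$\pi_x(\one_{U_i})\xi=\xi$. By~\eqref{eq:rep},
\[
\|\one_{U_i}\,b_{r,n}\,\one_{U_i}\|\ge\langle T_{r,n}\xi,\xi\rangle=1-\frac{n+1}{2L}.
\]
As $L$ is arbitrary, the largest of the $r$ blocks has norm at least $1$. Finally,
$\|b_{r,n}\|=\|T_{r,n}\|\le1+\sqrt{2r/n}$ by Lemma~\ref{lem:norms}.
\end{proof}

As in Popa's formulation~\cite{Popa}, the original question of Kadison and Singer
about pure states reappears in an ultrapower. We pass from pavings to states by
Anderson's argument~\cite{Anderson}.

\begin{corollary}[Pure states of the ultrapower]\label{cor:states}
Let $X$ be as in Theorem~\ref{thm:minimal}, put $A=C(X)$ and $B=C(X)\cross\Gamma$,
and let $\omega$ be a free ultrafilter on $\N$. Some pure state of the norm
ultrapower $A_\omega$ has more than one extension to a state of $B_\omega$.
\end{corollary}

\begin{proof}
Let $b\in B_\omega$ be represented by the sequence $(b_{m,2m})_{m\ge1}$, which is
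bounded by $2$. Every element of $A_\omega$ can be approximated by sequences of
locally constant functions with values in one finite set. Hence $A_\omega$ is
generated by its projections.

Call a projection $p\in A_\omega$ \emph{small} if $\|pbp\|<1$. A subprojection of a
small projection is small. If finitely many small projections had supremum $1$,
there would thus be small projections with $p_1+\cdots+p_r=1$. These lift to a
sequence of clopen partitions of $X$ into $r$ sets. For every $m\ge r$,
Theorem~\ref{thm:minimal} gives a block of $b_{m,2m}$ of norm at least $1$. The
index of this block is constant on a set in $\omega$, so some $p_i$ is not small.
This is a contradiction.

It follows that the Boolean algebra of projections has an ultrafilter $\mathcal U$
with no small member. Let $\chi$ be the corresponding character of $A_\omega$. For
each $p\in\mathcal U$, choose a state $\rho_p$ of $B_\omega$ with $\rho_p(p)=1$ and
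$|\rho_p(b)|=\|pbp\|\ge1$. A weak-$*$ cluster point $\rho$ of this net takes the
value $1$ on every member of $\mathcal U$. Thus $\rho$ extends $\chi$, and
$|\rho(b)|\ge1$. If $E_\omega$ denotes the expectation induced by $E$, then
$\chi\circ E_\omega$ also extends $\chi$, and it vanishes on $b$.
\end{proof}

\begin{remark}
Take $n=2r+1$. Then $b_{r,n}$ is supported on $\Delta=4r^2+2r$ group elements, has
norm less than $2$, and is not $(r,1/2)$-pavable. So the number of clopen sets
needed to halve the norm can be at least about $\frac12\sqrt\Delta$. By
Lemma~\ref{lem:colorings}(4), $\Delta+1$ sets always suffice. We have not determined
the correct power of $\Delta$. We also do not know whether the conclusion of
Theorem~\ref{thm:minimal} holds for nonamenable groups without free subgroups.
\end{remark}

\section{Existence of pavings in an extension}

In this section $\Gamma$ is any countably infinite group. The proof of
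Theorem~\ref{thm:extension} has two parts.
\begin{enumerate}
\item We pave one element by recording a paving of its matrices as a new coordinate.
\item We repeat this for a dense set of elements and take an inverse limit.
\end{enumerate}

\noindent\textbf{Facts used below.}
\begin{enumerate}
\item \textbf{Paving of matrices.} For every $r\ge1$ and every finite Hermitian
matrix $T$ with zero diagonal, the indices can be partitioned into $r$ sets whose
diagonal blocks have norm at most $6\|T\|/\sqrt r$. This is the multi-paving theorem
of Ravichandran and Srivastava~\cite{RS}, applied to the pair $T,-T$.
\item \textbf{Extensions.} A continuous equivariant surjection $Z'\to Z$ induces an
isometric embedding of $C(Z)\cross\Gamma$ in $C(Z')\cross\Gamma$ that commutes with
$E$. This follows from~\eqref{eq:rep}.
\end{enumerate}

\begin{lemma}[Paving one element]\label{lem:one}
Let $\Gamma$ act freely and minimally on a Cantor set $Z$. Let $b\in C(Z)\cross\Gamma$
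be self-adjoint with $E(b)=0$, and let $r\ge1$. There is a free minimal Cantor
extension $Z'\to Z$ in which $b$ is $(r,6/\sqrt r)$-pavable.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $Z\times\{1,\ldots,r\}^\Gamma$ by $g(z,c)=(gz,c(\,\cdot\,g))$.
For a finite set $F\subset\Gamma$, let $Y_F$ consist of the pairs $(z,c)$ such that,
for every $i$, the principal submatrix of $\pi_z(b)$ indexed by
$\{\gamma\in F:c(\gamma)=i\}$ has norm at most $6\|b\|/\sqrt r$.

The set $Y_F$ is closed, because the entries of $\pi_z(b)$ are continuous in $z$. It
is nonempty by Fact~1, and it decreases as $F$ grows. By compactness,
$Y=\bigcap_FY_F$ is nonempty. The unitary $\delta_\gamma\mapsto\delta_{\gamma g}$
intertwines $\pi_{gz}$ with $\pi_z$, so $Y$ is invariant.

Let $Z'$ be a minimal nonempty closed invariant subset of $Y$. It projects onto $Z$
because $Z$ is minimal, and the action on $Z'$ is therefore free. As in Step~2 of the
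proof of Theorem~\ref{thm:minimal}, $Z'$ is a Cantor set.

Put $U_i=\{(z,c)\in Z':c(1)=i\}$. The operator $\pi_{(z,c)}(\one_{U_i})$ is the
coordinate projection onto $c^{-1}(i)$, and $\pi_{(z,c)}(b)=\pi_z(b)$. The norm of an
infinite matrix is the supremum of the norms of its finite principal submatrices.
Hence~\eqref{eq:rep} gives $\|\one_{U_i}b\one_{U_i}\|\le6\|b\|/\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Starting from the given system $Z_0$, we build extensions
$Z_0\leftarrow Z_1\leftarrow\cdots$. When $Z_m$ has been constructed, choose a
countable dense subset $\mathcal D_m$ of the self-adjoint elements of
$C(Z_m)\cross\Gamma$ with zero diagonal. There are countably many triples $(m,b,r)$
with $b\in\mathcal D_m$ and $r\ge1$. Schedule them so that each is treated at some
stage after $m$. At that stage, obtain the next extension by applying
Lemma~\ref{lem:one} to $b$ and $r$. By Fact~2, the resulting paving remains valid in
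all later extensions.

Let $\widehat X$ be the inverse limit. It is a free minimal Cantor system, and the
union of the algebras $C(Z_m)\cross\Gamma$ is dense in $C(\widehat X)\cross\Gamma$.

Let $b\ne0$ be a self-adjoint element of the latter algebra with $E(b)=0$, and let
$\delta>0$. Approximate $b$ from one of the smaller algebras, take the self-adjoint
part, and subtract the diagonal. This shows that there is $b'\in\bigcup_m\mathcal D_m$
with $\|b-b'\|\le\delta\|b\|$. For a partition that $(r,6/\sqrt r)$-paves $b'$,
\[
\|\one_{U_i}b\one_{U_i}\|\le\Bigl(\frac{6(1+\delta)}{\sqrt r}+\delta\Bigr)\|b\|.
\]
The right side is at most $7\|b\|/\sqrt r$ when $\delta$ is small enough.
\end{proof}

\begin{remark}
Apply Theorem~\ref{thm:extension} to the system $X$ of Theorem~\ref{thm:minimal}. The
elements $b_{r,n}$ have the same norms over $X$ and over $\widehat X$. Over
$\widehat X$, partitions into $196$ sets halve all of these norms. Over $X$, no bounded
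number of sets does so.
\end{remark}

\phantomsection
\end{document}
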